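\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sh}{\mathsf{h}}

\title{Tight complex spherical $2$-codes and\\ Seberry's conjecture on skew Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nozaki and Suda showed that a complex spherical $2$-code attains the absolute bound exactly when it comes from a doubly regular tournament or a skew Hadamard matrix. Whether the bound is attained in a given dimension was left open.
We prove that, for every positive integer $d$, it is attained in the dimensions $2^td$ and $2^td-1$ for all sufficiently large $t$.
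For this we construct a skew Hadamard matrix of order $2^tv$ for every odd $v$ and every $t\geq cv\log_2(2v)$, where $c$ is an absolute constant.
This proves a conjecture made by Seberry in 1978.
\end{abstract}

\section{Introduction}

Write $\Omega(d)$ for the unit sphere of $\mathbb{C}^d$.
A finite subset $X$ of $\Omega(d)$ is a {\it complex spherical $2$-code} if the inner products $x^*y$ of its distinct points take exactly two values $\alpha,\overline{\alpha}$, with $\alpha$ non-real.
The pairs $(x,y)$ with $x^*y=\alpha$ are the arcs of a tournament on $X$.
The basic problem is to find the largest size of a $2$-code in each dimension.
The {\it absolute bound} \cite{RS,NS} states that
\begin{equation}\label{eq:bound}
|X|\leq\begin{cases}2d+1&\text{for odd $d$},\\ 2d&\text{for even $d$},\end{cases}
\end{equation}
and a code for which equality holds is {\it tight}.

A {\it Hadamard matrix} of order $n$ is a $(\pm1)$-matrix $H$ with $HH^T=nI$.
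A {\it skew conference matrix} of order $n$ is a skew-symmetric matrix $K$ whose off-diagonal entries are $\pm1$ and which satisfies $K^2=-(n-1)I$. In that case $I+K$ is called a {\it skew Hadamard matrix}.
For $4\mid n$, such matrices are equivalent to doubly regular tournaments on $n-1$ vertices \cite{RB}.

Nozaki and Suda \cite[Theorems 4.1, 4.7 and 4.8]{NS} characterized the $2$-codes with at least $2d$ points.
Tight codes correspond to doubly regular tournaments when $d$ is odd, and to skew Hadamard matrices when $d$ is even.
For odd $d\geq3$, the codes of size $2d$ form two families. In the first, the tournament is a doubly regular tournament with one vertex removed. In the second, the square of the Seidel matrix has two diagonal blocks $kI+lJ$ and is zero elsewhere.
Related matrices were studied further in \cite{AHS,GrS}.
These characterizations give the largest size of a $2$-code only under the hypothesis that a suitable skew Hadamard matrix exists.

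We recall what is known about this hypothesis.
Paley \cite{P} constructed skew Hadamard matrices of order $q+1$ for prime powers $q\equiv3\pmod4$, and the order of a skew Hadamard matrix can always be doubled.
Seberry \cite{S76} proved that for every odd $v$ there is a Hadamard matrix of order $2^tv$ for some $t$, and Craigen \cite{C} lowered the exponent.
In \cite{S78} Seberry conjectured that the same holds for skew Hadamard matrices.
Paley's matrices do not suffice, since there are odd $v$, such as $509203$, for which $2^tv-1$ is never a prime power.
The survey \cite{DKKOS} of December 2026 lists the conjecture as open (Problem~2).
It reports that Kline proved it for $v=509203$ and for prime powers $v\equiv3,5\pmod8$ and $v\equiv7\pmod{16}$, and that Kolpakov \cite{Ko} proved the analogue for symmetric Hadamard matrices.

In this paper we prove the conjecture for all $v$.
There is an absolute constant $c$ with the following property. Let $d$ be a positive integer with odd part $v$, and let $t\geq cv\log_2(2v)$.
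\begin{enumerate}
\item There is a skew Hadamard matrix of order $2^tv$.
\item The largest $2$-codes in $\Omega(2^td)$ have exactly $2^{t+1}d$ points.
\item The largest $2$-codes in $\Omega(2^td-1)$ have exactly $2^{t+1}d-1$ points, and both families of codes with one point fewer occur in this dimension.
\end{enumerate}
Thus, for every $d$, the existence hypothesis is removed in all but finitely many of the dimensions $2^td$ and $2^td-1$.
We do not prove that tight codes exist in every dimension. That statement is equivalent to the skew Hadamard conjecture.

Our construction draws on several earlier ideas.
Following \cite{S76,S78}, we substitute blocks of order $v$, among them the all-ones matrix $J$, into an orthogonal design. The design is a variant of Robinson's design of type $(1,1,1,1,2,2,4,4,\ldots)$ \cite{R}.
The reversal matrix is used as in \cite{GS}, and circulants with disjoint supports are attached to anticommuting matrices as in \cite{C}.
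Anticommuting symmetric Hadamard matrices that commute with a Sylvester matrix are due to Kolpakov \cite{Ko}. We know them through Young \cite{Y}, who also frees tensor factors by giving a run of variables to a block of low rank.
The new step is to split most blocks into a permutation matrix and a part with zero row sums. The second part is annihilated by $J$, so it can be chosen freely enough to cancel all remaining correlations.

Section~\ref{sec:anti} provides the anticommuting matrices. Section~\ref{sec:skew} proves statement~1, and Section~\ref{sec:tight} derives statements 2 and 3.

\section{Results on anticommuting matrices}\label{sec:anti}

Put
\[
\sx=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sy=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sz=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sh=\sz+\sx,\quad \sh'=\sz-\sx.
\]
The matrices $\sx,\sy,\sz$ anticommute pairwise, and so do $\sy,\sh,\sh'$.
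We will often use the following rule. If the corresponding factors of two Kronecker products commute or anticommute, then the products anticommute when an odd number of factors do, and commute otherwise.

For $g\geq1$ and $0\leq j<g$, define matrices of order $2^g$ by
\[
A_j=I_{2^{g-1-j}}\otimes\sy\otimes\sh^{\otimes j},\quad
B_j=\sh^{\otimes j}\otimes\sy\otimes I_{2^{g-1-j}},\quad
H=\sh^{\otimes g},\quad H'=\sh'\otimes\sh^{\otimes(g-1)}.
\]

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item $A_j$ and $B_j$ are skew-symmetric $(0,\pm1)$-matrices with square $-2^jI$. The supports of the $A_j$ partition the off-diagonal positions, and so do the supports of the $B_j$.
\item $A_0,\ldots,A_{g-1},H,H'$ anticommute pairwise, and so do $B_0,\ldots,B_{g-1},H$.
\item Every $A_i$ commutes with every $B_j$.
\end{enumerate}
In particular, $\sum_jA_j$ and $\sum_jB_j$ are skew conference matrices that anticommute with $H$.
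\end{lemma}
\begin{proof}
Index rows and columns by binary words of length $g$. The support of $A_j$ consists of the pairs of words that first differ in place $g-j$, and that of $B_j$ consists of the pairs that last differ in place $j+1$. This gives 1.
Each pair in 2 has exactly one anticommuting factor. A pair in 3 has two such factors if $j+1>g-i$, and none otherwise.
\end{proof}

The next lemma is a version of Kolpakov's construction with an arbitrary commutation pattern. We prove it using rank-one blocks in the manner of Kharaghani \cite{Kh}.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a simple graph on $\{1,\ldots,q\}$. Let $F_0$ be the matrix indexed by $\F_2^{q+1}\times\F_2^{q+1}$ whose $((x,u),(x',u'))$-entry is $(-1)^{(x+x')\cdot(u+u')}$.
Then there are symmetric Hadamard matrices $F_1,\ldots,F_q$ commuting with $F_0$, such that $F_i$ and $F_j$ anticommute if $i,j$ are adjacent in $\Gamma$, and commute otherwise.
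\end{lemma}
\begin{proof}
Identify $\F_2^{q+1}$ with the field $\F_{2^{q+1}}=\F_2(\theta)$. Define permutations $b_0,\ldots,b_q$ of this field by $b_0(\lambda)=\lambda$ and, for $i\geq1$,
\[
b_i(0)=\theta^{2i},\qquad b_i(\theta^i)=0,\qquad b_i(\lambda)=\theta^i\lambda\quad(\lambda\neq0,\theta^i).
\]
Fix $\lambda$. At most one of $b_0(\lambda),\ldots,b_q(\lambda)$ is zero. The others are linearly independent, because $\theta$ and $\theta^2$ both have degree $q+1$.
Order the vertices of $\Gamma$ so that a vertex $i$ with $b_i(\lambda)=0$, if there is one, comes first.
For $i\geq1$ we can then choose $c_i(\lambda)\in\F_2^{q+1}$ such that $c_i(\lambda)\cdot b_j(\lambda)$ is $1$ when $j$ is a neighbour of $i$ coming after $i$, and is $0$ for every other $j\in\{0,\ldots,q\}$. Put $c_0(\lambda)=0$.

Let $\pi_i(\lambda)$ be the signed permutation matrix $e_x\mapsto(-1)^{c_i(\lambda)\cdot x}e_{x+b_i(\lambda)}$.
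It is a symmetric involution, since $c_i(\lambda)\cdot b_i(\lambda)=0$.
The matrices $\pi_i(\lambda)$ and $\pi_j(\lambda)$ commute up to the sign $(-1)^{c_i(\lambda)\cdot b_j(\lambda)+c_j(\lambda)\cdot b_i(\lambda)}$, which is $-1$ exactly when $i$ and $j$ are adjacent.
With the column vectors $\chi_\lambda=((-1)^{\lambda\cdot u})_u$, set
\[
F_i=\sum_\lambda\pi_i(\lambda)\otimes\chi_\lambda\chi_\lambda^T .
\]
For $i=0$ this is the given matrix. Each $F_i$ is a $(\pm1)$-matrix because $b_i$ is a permutation. The remaining assertions follow from the orthogonality of the $\chi_\lambda$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $\tau\geq2$ and $f\geq0$, and let $\varepsilon_{p,k}\in\{0,\pm1\}$ be given for $0\leq p\leq f$ and $1\leq k<\tau$. Put $m=2^{8(f+1)\tau+5}$.
Then there are a skew conference matrix $L$ and symmetric Hadamard matrices $W$ and $V_{p,k}$ $(0\leq p\leq f,\ 1\leq k\leq\tau)$, all of order $m$, such that the following hold.
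\begin{enumerate}
\item $W$ anticommutes with $L$ and with every $V_{p,k}$.
\item $V_{p,k}$ commutes with $V_{p',l}$ whenever $p\neq p'$.
\item $V_{p,k}V_{p,l}+V_{p,l}V_{p,k}$ equals $\frac m2\varepsilon_{p,k}I$ if $l=k+1$, and $0$ if $l>k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:graph} with $q=4(f+1)\tau$ to obtain matrices $F_{p,\beta,k}$, where $\beta\in\F_2^2$, such that two distinct ones anticommute if they have the same $p$ and commute otherwise.
Fix distinct elements $\beta_0,\beta_1$ of $\F_2^2$, and put
\[
\widetilde F_{p,\beta,k}=\begin{cases}
\varepsilon_{p,k-1}F_{p,\beta,k-1}&\text{if $k\geq2$, $\varepsilon_{p,k-1}\neq0$ and $\beta=\beta_{k\bmod2}$},\\
F_{p,\beta,k}&\text{otherwise}.
\end{cases}
\]
Let $\Pi_\beta$ be the permutation matrix of translation by $\beta$ on $\F_2^2$. Let $G$ be the matrix indexed by $\F_2^2$ with entries $(-1)^{(x_1+y_1)(x_2+y_2)}$, which commutes with every $\Pi_\beta$. Define
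\[
W=\sh\otimes G\otimes F_0,\qquad V_{p,k}=\sh'\otimes\sum_\beta\Pi_\beta\otimes\widetilde F_{p,\beta,k}.
\]
These are symmetric $(\pm1)$-matrices of order $m$. Clearly $W^2=mI$, the matrix $W$ anticommutes with each $V_{p,k}$, and 2 holds.
For fixed $p$, two of the $\widetilde F_{p,\beta,k}$ with different indices anticommute, except that $\widetilde F_{p,\beta,k+1}=\varepsilon_{p,k}\widetilde F_{p,\beta,k}$ for one value of $\beta$ when $\varepsilon_{p,k}\neq0$.
Since the $\Pi_\beta$ are commuting involutions, this gives $V_{p,k}^2=mI$ and 3.

It remains to find $L$. The entries of $\sh\otimes G$ are $(-1)^{x_0y_0+(x_1+y_1)(x_2+y_2)}$.
Conjugation by the diagonal matrix with entries $(-1)^{x_1x_2}$ changes the exponent to $x_0y_0+x_1y_2+x_2y_1$.
This is the standard inner product in the coordinates $(x_0+x_1,\,x_0+x_2,\,x_0+x_1+x_2)$.
So $\sh\otimes G$ is conjugate to $\sh^{\otimes3}$ by a signed permutation matrix.
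After reordering coordinates, $F_0$ is $G^{\otimes(q+1)}$. By induction, $W$ is therefore conjugate to a Kronecker power of $\sh$ by a signed permutation matrix, and Lemma~\ref{lem:chain} provides $L$.
\end{proof}

\section{Skew Hadamard matrices of order $2^tv$}\label{sec:skew}

Throughout this section, $v=2\tau+1$ is odd. Let $P$ and $R$ be the permutation matrices of $u\mapsto u+1$ and $u\mapsto-u$ on $\mathbb{Z}/v\mathbb{Z}$. Put
\[
U_k=P^k-P^{-k}\quad(1\leq k\leq\tau),\qquad U=\sum_{k=1}^\tau U_k,\qquad E_k=U_kU_{k+1}^T\quad(1\leq k<\tau).
\]
For circulants $D$ and $D'$, the matrix $DR$ is symmetric and $(DR)(D'R)=DD'^T$. This gives the following relations, in which $D$ denotes a symmetric circulant.
\begin{itemize}
\item The matrices $DR$ commute with each other and with $J$, and the matrices $U_kR$ commute with each other.
\item $DR$ anticommutes with $U_kR$, and $U$ anticommutes with both $DR$ and $U_kR$.
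\item $J$ annihilates $U$ and $U_kR$ on both sides.
\end{itemize}
We also have
\begin{equation}\label{eq:sumU}
\sum_{k=1}^\tau U_kU_k^T=\sum_{k=1}^\tau(2I-P^{2k}-P^{-2k})=vI-J.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $\Delta$ be a symmetric integral circulant of order $v$ with zero diagonal and zero row sums, whose entries have absolute value less than $2^\ell$. Then there are $\varepsilon_{p,k}\in\{0,\pm1\}$ such that
\[
-\Delta=\sum_{p=1}^\ell2^{p-1}\sum_{k=1}^{\tau-1}\varepsilon_{p,k}E_k.
\]
\end{lemma}
\begin{proof}
Write $\Delta=\sum_{k=0}^{\tau-1}\delta_k(P^{2k+1}+P^{-2k-1})$, where $\sum_k\delta_k=0$.
Since $E_k=P+P^{-1}-P^{2k+1}-P^{-2k-1}$, we get $-\Delta=\sum_{k\geq1}\delta_kE_k$. Now expand each $|\delta_k|$ in binary.
\end{proof}

The row sums of our blocks will be taken from the next lemma.

\begin{lemma}\label{lem:sums}
Let $v\geq7$. There are integers $0\leq a<g=O(\log v)$ and odd integers $\sigma_0,\ldots,\sigma_{g-1}$ in $[1,v]$ such that $2^{g-a}\geq4v$, $\sigma_a=v$, $\sigma_j\in\{1,v\}$ for $j>a$, and
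\begin{equation}\label{eq:sums}
v^2+\sum_{j=0}^{g-1}2^j\sigma_j^2=(2v-1)2^g.
\end{equation}
\end{lemma}
\begin{proof}
Put $N=(v^2-1)/8\geq6$. The numbers $(\sigma^2-1)/8$ with $\sigma$ odd and $1\leq\sigma\leq v$ are the triangular numbers in $[0,N]$.
Start with $\xi=(v-1)/4$, and in step $i$ replace $\xi$ by $2\xi-t_i$, where $t_i$ is such a triangular number.
If $\xi=N$ after $g$ steps, then $N+\sum_i2^{g-i}t_i=2^g(v-1)/4$. This is \eqref{eq:sums} with $\sigma_{g-i}^2=8t_i+1$.

To begin with, take $t_i=0$ if $2\xi\leq N$, and $t_i=N$ otherwise. From the first step on, $\xi$ is an integer in $[1,N]$, so the choice $t_i=0$ cannot be made more than $1+\log_2N$ times in a row.
Stop after the first step $i_0$ with $2^{i_0}\geq4v$ and $t_{i_0}=N$. Then $i_0=O(\log v)$. We will put $a=g-i_0$, so it remains to reach $N$ in $O(\log v)$ further steps of any kind.

We may assume that $\xi<N$. While $\xi>N/2$, take $t_i=N$. This keeps $\xi$ positive and doubles $N-\xi$.
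While $6\leq\xi\leq N/2$, take for $t_i$ the largest triangular number $s(s+1)/2$ that is less than $2\xi$. The new value lies in $[1,s+1]$, and $s+1<2\sqrt\xi+1<\xi$.
After $O(\log v)$ steps we thus have $1\leq\xi\leq5$.
The steps $3\to5\to4\to2\to1$, with $t_i=1,6,6,3$, lead to $\xi=1$.
Finally, every integer in $[1,2^i]$ can be reached from $1$ in $i$ steps that subtract $0$ or $1$. In particular $N$ can be reached.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that a skew Hadamard matrix of order $2^tv$ exists for every odd $v\geq1$ and every integer $t\geq cv\log_2(2v)$.
\end{theorem}
\begin{proof}
If $K$ is a skew conference matrix, then so is $K\otimes\sh+I\otimes\sy$. It therefore suffices to find a skew conference matrix of order $2^tv$ for one $t=O(v\log(2v))$.
Paley's matrices of orders $4$, $12$ and $20$ settle the cases $v\leq5$. Let $v\geq7$.

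\medskip\noindent
(1) {\it The circulants.}
Take $a$, $g$ and $\sigma_j$ from Lemma~\ref{lem:sums}, and put
\[
r=2^g,\qquad\mathcal{I}=\{j>a\mid\sigma_j=1\},\qquad w=\sum_{j\in\mathcal{I}}2^j.
\]
Put $D_j=I$ for $j\in\mathcal{I}$, and $D_j=J$ for all other $j\geq a$. For $j<a$, let $D_j$ be a symmetric circulant $(\pm1)$-matrix with row sum $\pm\sigma_j$. One exists, because the row sums $v,v-4,\ldots,2-v$ all occur. Define
\begin{align}
\Delta'&=UU^T-(vI-J),\label{eq:D1}\\
\Delta''&=vJ+\sum_{j=0}^{g-1}2^jD_j^2+(r+w)(vI-J)-(2v-1)rI.\label{eq:D2}
\end{align}
Both are symmetric integral circulants. The matrix $\Delta'$ has zero diagonal and zero row sums, and its entries have absolute value less than $v$.
The row sums of $\Delta''$ vanish by \eqref{eq:sums}, and its diagonal entries are
\[
v+v(r-1-w)+w+(r+w)(v-1)-(2v-1)r=0.
\]
In \eqref{eq:D2}, only the terms $2^jD_j^2$ with $j<a$ can be non-constant off the diagonal. Hence two off-diagonal entries of $\Delta''$ differ by less than $2^{a+1}v$. As the row sums are zero, all entries have absolute value less than $2^{a+1}v$.

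Let $\ell$ be the least integer with $2^\ell\geq2^{a+1}v$. Then $2^\ell<2^{a+2}v\leq r$.
By Lemma~\ref{lem:digits}, there are matrices $\Delta_p=\sum_k\varepsilon_{p,k}E_k$ with $\varepsilon_{p,k}\in\{0,\pm1\}$ such that
\[
-\Delta'=\sum_{p=1}^\ell2^{p-1}\Delta_p,\qquad-\Delta''=\sum_{p=1}^\ell2^{p-1}\Delta_{\ell+p}.
\]
Put $f=2\ell+1$ and $\varepsilon_{0,k}=\varepsilon_{f,k}=0$, so that $\Delta_0=\Delta_f=0$.

\medskip\noindent
(2) {\it The factors of orders $m$, $r$ and $n$.}
Take $L$, $W$ and $V_{p,k}$, of order $m$, from Lemma~\ref{lem:V}. Since $(U_kR)(U_lR)=U_kU_l^T$ is symmetric in $k$ and $l$, that lemma and \eqref{eq:sumU} give
\begin{equation}\label{eq:theta}
\Bigl(\sum_{k=1}^\tau V_{p,k}\otimes U_kR\Bigr)^2=mI\otimes\bigl(vI-J+\tfrac12\Delta_p\bigr).
\end{equation}

Let $A_j$, $B_j$, $H$, $H'$ be the matrices of Lemma~\ref{lem:chain} of order $r$, and put
\[
B=\sum_jB_j,\qquad T=\sum_{j\in\mathcal{I}}A_j,\qquad Y=I_{2^{g-1-a}}\otimes\sy\otimes I_{2^a},\qquad T'=TY.
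\]
The matrix $Y$ anticommutes with $T$, $H$ and $H'$, and commutes with $A_j$ for $j<a$. Also $\sh\sy=-\sh'$.
Therefore $T'$ is a skew-symmetric $(0,\pm1)$-matrix with the same support as $T$, and $T'^2=-wI$. It anticommutes with $T$ and with $A_j$ for $j<a$, and it commutes with $H$ and $H'$.

Put $n=rm$. Let $\bar A_j$, $\bar B_j$ and $Z$ be the matrices $A_j$, $B_j$ and $H$ of Lemma~\ref{lem:chain} of order $n$, and put $C=\sum_j\bar A_j$.
For $1\leq p\leq\ell$, set $w_p=2^p$ and $w_{\ell+p}=2^pm$. These are distinct powers of $2$ less than $n$, because $2^\ell\leq m$ and $2^\ell<r$.
For $1\leq p\leq2\ell$, let $C_p$ be the matrix $\bar B_j$ with $2^j=w_p$. Let $C_f$ be the sum of the remaining $\bar B_j$, and $w_f$ the sum of the corresponding numbers $2^j$.
The $C_p$ anticommute with each other and with $Z$, and they commute with $C$. Their supports partition that of $C$. Moreover,
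\begin{equation}\label{eq:weights}
C_p^2=-w_pI,\qquad\sum_{p=1}^fw_p=n-1,\qquad\frac12\sum_{p=1}^fw_p\Delta_p=-\Delta'-m\Delta''.
\end{equation}

\medskip\noindent
(3) {\it The matrix.}
Let $K$ be the sum of all the Kronecker products in Table~\ref{tab:terms}, where $0\leq j<g$ and $1\leq p\leq f$. The matrices $K_{10}$ and $K_{11,p}$ are themselves sums, over $k=1,\ldots,\tau$, of the products shown.
The order of $K$ is $4rmnv=4n^2v$.

\begin{table}[ht]
\[
\begin{array}{l|cccccc|l}
\text{factor}&1&2&3&4&5&6&\\
\text{order}&2&r&m&n&2&v&\text{$-K_i^2$ is $I$ tensored with}\\ \hline
K_1&I&I&I&I&\sy&I&I\\
K_2&I&I&I&C&\sh&I&2(n-1)I\\
K_3&I&I&L&Z&\sh&J&2n(m-1)vJ\\
K_4&\sy&I&I&I&\sh'&J&2vJ\\
K_5&\sx&B&I&I&\sh'&J&2(r-1)vJ\\
K_6&\sx&H&L&I&\sh'&J&2r(m-1)vJ\\
K_{7,j}&I&A_j&W&Z&\sh&D_jR&2nm\,2^jD_j^2\\
K_8&\sx&H&W&C&\sh'&R&2n(n-1)I\\
K_9&I&I&I&Z&\sh&U&2nUU^T\\
K_{10}&\sz&T'&V_{0,k}&Z&\sh&U_kR&2nmw(vI-J)\\
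K_{11,p}&\sx&H'&V_{p,k}&C_p&\sh'&U_kR&2nw_p(vI-J+\frac12\Delta_p)
\end{array}
\]
\caption{The terms of $K$ and their squares}\label{tab:terms}
\end{table}

Every product has exactly one skew-symmetric factor, and its other factors are symmetric. So $K^T=-K$.
To see that the off-diagonal entries are $\pm1$, compare the six coordinates of a row index and a column index. Note that $R+\sum_k\pm U_kR$ is a $(\pm1)$-matrix for every choice of signs.

Suppose that the first coordinates agree.
If the second coordinates differ, the position belongs to the support of exactly one $A_j$. It is filled by $K_{7,j}$ when $j\notin\mathcal{I}$, and by $K_{7,j}+K_{10}$ when $j\in\mathcal{I}$.
If the second coordinates agree and the third differ, it is filled by $K_3$.
If the first three agree, it is filled by $K_9$ when the sixth coordinates differ, and by $K_1+K_2$ otherwise.

Suppose that the first coordinates differ.
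If the fourth coordinates differ, the position is filled by $K_8+\sum_pK_{11,p}$.
If the fourth agree, it is filled by $K_6$ when the third differ, by $K_5$ when the third agree and the second differ, and by $K_4$ when both agree.
In each case no other term contributes.

\medskip\noindent
(4) {\it Orthogonality.}
Distinct $K_{7,j}$ anticommute, in factor $2$ only. Distinct $K_{11,p}$ anticommute, in factor $4$ only, by Lemma~\ref{lem:V}.
For every other pair of terms, Table~\ref{tab:pairs} lists the factors that anticommute. All unlisted factors commute. The entry $0$ means that the two products vanish, because $J$ annihilates the sixth factor.
One entry needs a comment. The entry for $K_{7,j}$ and $K_{10}$ applies to each $K_{7,j}$ with $j<a$, and to the sum $\sum_{j\in\mathcal{I}}K_{7,j}$, whose second factor is $T$. For the remaining $j$ we have $D_j=J$, and the products vanish.

\begin{table}[ht]
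\[
\begin{array}{l|cccccccccc}
&K_2&K_3&K_4&K_5&K_6&K_{7,j}&K_8&K_9&K_{10}&K_{11,p}\\ \hline
K_1&5&5&5&5&5&5&5&5&5&5\\
K_2&&4&5&5&5&4&5&4&4&5\\
K_3&&&5&5&5&3&345&0&0&0\\
K_4&&&&1&1&5&1&0&0&0\\
K_5&&&&&2&5&2&0&0&0\\
K_6&&&&&&235&3&0&0&0\\
K_{7,j}&&&&&&&245&6&236&23456\\
K_8&&&&&&&&456&13456&236\\
K_9&&&&&&&&&6&456\\
K_{10}&&&&&&&&&&145
\end{array}
\]
\caption{The anticommuting factors of each pair of terms}\label{tab:pairs}
\end{table}

Every list in Table~\ref{tab:pairs} has odd length. Hence all cross terms in $K^2$ cancel, and $K^2$ is the sum of the squares of the terms.
These squares are recorded in Table~\ref{tab:terms}; the last two come from \eqref{eq:theta}. We omit the identity factor in what follows.
Since $n=rm$, the terms $K_1,K_2,K_8$ contribute $(2n^2-1)I$ to $-K^2$, and $K_3,\ldots,K_6$ contribute $2nm\,vJ$.
By \eqref{eq:D1} and \eqref{eq:weights}, the terms $K_9$ and $K_{11,p}$ contribute
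\[
2n\bigl(UU^T+(n-1)(vI-J)-\Delta'-m\Delta''\bigr)=2n^2(vI-J)-2nm\Delta''.
\]
Adding the contributions of $K_{7,j}$ and $K_{10}$, and using $2n^2=2nmr$ and \eqref{eq:D2}, we obtain
\begin{align*}
-K^2&=-I+2nm\Bigl(rI+vJ+\sum_j2^jD_j^2+(r+w)(vI-J)-\Delta''\Bigr)\\
&=-I+2nm\cdot2vrI=(4n^2v-1)I.
\end{align*}
Thus $K$ is a skew conference matrix.
Finally, $\ell<g=O(\log v)$ and $\log_2m=16(\ell+1)\tau+5$. Hence $4n^2=2^t$ with $t=O(v\log v)$.
\end{proof}

\section{Tight complex spherical $2$-codes}\label{sec:tight}

We now return to codes. Let $c$ be the constant of Theorem~\ref{thm:main}, enlarged if necessary so that $c\geq2$. In this section $d$ is a positive integer with odd part $v$, and $t\geq cv\log_2(2v)$. Then skew conference matrices of orders $2^td$ and $2^{t+1}d$ exist.

A skew conference matrix of order $N+1$ can be conjugated by a diagonal $(\pm1)$-matrix so that its first row has no negative entry. Deleting the first row and column then leaves a matrix $Q$ of order $N$, its {\it core}, with $QJ=0$ and $Q^2=J-NI$. This is the skew adjacency matrix of a doubly regular tournament \cite{RB}.

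\begin{theorem}\label{thm:tight}
Tight $2$-codes exist in $\Omega(2^td)$ and in $\Omega(2^td-1)$. The largest sizes of $2$-codes in these spheres are $2^{t+1}d$ and $2^{t+1}d-1$, respectively.
\end{theorem}
\begin{proof}
Put $N=2^{t+1}d-1$, and let $K$ be a skew conference matrix of order $N+1$ with core $Q$.
The Hermitian matrix $\sqrt NI+\sqrt{-1}K$ has the eigenvalues $0$ and $2\sqrt N$, each with multiplicity $2^td$. After scaling, it is the Gram matrix of a $2$-code of size $N+1$ in $\Omega(2^td)$.

The Hermitian matrix $\sqrt NI+\sqrt{-1}Q-J/\sqrt N$ annihilates the all-ones vector. On the orthogonal complement of that vector it has the eigenvalues $0$ and $2\sqrt N$, each with multiplicity $2^td-1$. After scaling, it is the Gram matrix of a $2$-code of size $N$ in $\Omega(2^td-1)$.
Both codes attain \eqref{eq:bound}.
\end{proof}

\begin{theorem}\label{thm:almost}
Put $e=2^td-1$. Each of the two families in \cite[Theorem~4.8]{NS} contains a $2$-code of size $2e$ in $\Omega(e)$.
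\end{theorem}
\begin{proof}
For the first family, remove one point from the tight code in Theorem~\ref{thm:tight}.
For the second we use the tournament of \cite[Remark~4.9]{NS}. Let $Q$ be a core of order $e$, and take the Seidel matrix
\[
S=\sqrt{-1}\begin{pmatrix}Q&J\\-J&Q\end{pmatrix}.
\]
Then $S^2$ is block diagonal with two blocks $eI+(e-1)J$. Consider $\sqrt eI+S+bJ$ with $b=(e-1)/(2\sqrt e)$.
On the vectors with zero sum in each half, it has the eigenvalues $0$ and $2\sqrt e$, each with multiplicity $e-1$.
On the vectors that are constant on each half, it has positive trace and determinant $(\sqrt e+be)^2-e^2(1+b^2)=0$.
So it is positive semidefinite of rank $e$, and after scaling it is the Gram matrix of the required code.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{thm:main} is much larger than the logarithmic exponents known for Hadamard matrices without the skew condition \cite{S76,C}. Its size comes from the number of matrices required of Lemma~\ref{lem:graph}.
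Even if that number were reduced, the condition $r\geq4v$ would keep the present construction from giving a bounded exponent. Tight $2$-codes in every dimension would require the exponent $t=2$ for all $v$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AHS} M. Araya, M. Harada and S. Suda, Supplementary difference sets related to a certain class of complex spherical 2-codes, arXiv:1602.02851.
\bibitem{C} R. Craigen, Signed groups, sequences, and the asymptotic existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 71 (1995), 241--254.
\bibitem{DKKOS} D. \v{Z}. \DJ okovi\'c, I. S. Kotsireas, K. Kumar, P. \'O Cath\'ain and J. Seberry, Skew and symmetric Hadamard matrices, arXiv:2612.12658.
\bibitem{GS} J. M. Goethals and J. J. Seidel, A skew Hadamard matrix of order 36, \emph{J. Austral. Math. Soc.} 11 (1970), 343--344.
\bibitem{GrS} G. Greaves and S. Suda, Symmetric and skew-symmetric $\{0,\pm1\}$-matrices with large determinants, arXiv:1601.02769.
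\bibitem{Kh} H. Kharaghani, New class of weighing matrices, \emph{Ars Combin.} 19 (1985), 69--72.
\bibitem{Ko} A. Kolpakov, Hadamard orders in short intervals, Hexagon 2612.00445v2 (2026), as reported in \cite{DKKOS,Y}.
\bibitem{NS} H. Nozaki and S. Suda, Complex spherical codes with two inner products, arXiv:1503.01575.
\bibitem{P} R. E. A. C. Paley, On orthogonal matrices, \emph{J. Math. Phys.} 12 (1933), 311--320.
\bibitem{RB} K. B. Reid and E. Brown, Doubly regular tournaments are equivalent to skew Hadamard matrices, \emph{J. Combin. Theory Ser. A} 12 (1972), 332--338.
\bibitem{R} P. J. Robinson, Using product designs to construct orthogonal designs, \emph{Bull. Austral. Math. Soc.} 16 (1977), 297--305.
\bibitem{RS} A. Roy and S. Suda, Complex spherical designs and codes, arXiv:1104.4692.
\bibitem{S76} J. Seberry Wallis, On the existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 21 (1976), 188--195.
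\bibitem{S78} J. Seberry, On skew Hadamard matrices, \emph{Ars Combin.} 6 (1978), 255--276.
\bibitem{Y} C. Young, An asymptotic form of the Hadamard conjecture, arXiv:2612.12372.
\end{thebibliography}

\end{document}
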